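\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Fixed points of groups and semigroups of holomorphic maps of convex domains in reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Ostrovskii, Shulman and Turowska proved that a group of biholomorphic automorphisms of the unit ball of $L(K,H)$, $\dim K<\infty$, has a fixed point as soon as one of its orbits stays away from the boundary. We prove this for every bounded convex domain in every reflexive Banach space. Moreover, the group can be replaced by any left reversible or noncontracting semigroup of holomorphic self-maps; in particular, the result applies to a single holomorphic map. Neither normal structure nor weak continuity is assumed. The result follows from a holomorphic version of the Ryll-Nardzewski theorem, valid for weakly compact sets in arbitrary complex Banach spaces. We also obtain a characterization of reflexivity and clarify the relation between fixed points and equicontinuity.

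\section{Introduction}\label{S:intro}

Let $D$ be a bounded domain in a complex Banach space $X$, and let $\Hol(D)$ be the semigroup of all holomorphic maps from $D$ to $D$. The composition $s\circ t$ is written as $st$. A set $C\subset D$ is {\it separated from the boundary} if $\dist(C,\partial D)>0$. As in \cite{OST}, a semigroup $S\subset\Hol(D)$ is called {\it elliptic} if every orbit $S(x)=\{s(x):s\in S\}$ has this property.

A semigroup $S$ is {\it left reversible} if $sS\cap tS\ne\emptyset$ for all $s,t\in S$. All groups, all commutative semigroups and all left amenable semigroups are left reversible. We say that $S$ is {\it noncontracting} on a set $C$ if $\inf_{s\in S}\|s(x)-s(y)\|>0$ for any two distinct points $x,y\in C$. Both properties are preserved when the identity map is adjoined, so we always assume that $\id\in S$. {\it Equicontinuity} will mean uniform equicontinuity on the whole of $D$ with respect to the norm.

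Let $K,H$ be Hilbert spaces, with $\dim K<\infty$ and $H$ separable. Ostrovskii, Shulman and Turowska \cite[Theorem 1.1]{OST} showed that for a group of biholomorphic automorphisms of the open unit ball of $L(K,H)$ (the {\it operator ball}), ellipticity, equicontinuity and the existence of a fixed point are all equivalent. Our purpose is to show that reflexivity is the only property of $L(K,H)$ needed for this, and that for the fixed point statement the domain need not be a ball and the maps need not be invertible.

\begin{theorem}\label{main}
Let $D$ be a bounded convex domain in a reflexive Banach space. Let $S\subset\Hol(D)$ be a semigroup which is either left reversible or noncontracting on $D$. Then the following conditions are equivalent:

{\rm (i)} $S$ is elliptic;

{\rm (ii)} some orbit of $S$ is separated from the boundary;

{\rm (iii)} $S$ has a common fixed point in $D$;

{\rm (iv)} the common fixed points of $S$ form a non-empty holomorphic retract of $D$.

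\noindent If $D$ is the open unit ball and $S$ is a group of biholomorphic automorphisms, they are also equivalent to

{\rm (v)} $S$ is equicontinuous.
\end{theorem}

In particular, a holomorphic map $f:D\to D$ has a fixed point if and only if the sequence $f^n(x)$ is separated from the boundary for some $x\in D$.

\begin{remark}
Reflexivity cannot be omitted. In fact, the statement about a single map holds in all closed subspaces of $X$ only if $X$ is reflexive (Corollary \ref{C:refl}). Convexity can be relaxed (Remark \ref{R:star}), but not to contractibility, even for finite groups in $\mathbb C^n$ \cite{AH}. For groups of automorphisms of a general convex domain, {\rm (v)} implies {\rm (i)--(iv)}, but the converse is false (Section \ref{S:equi}).
\end{remark}

Theorem \ref{main} will be deduced from a result in which $X$ is arbitrary. A set is {\it star-shaped} with respect to a point $b$ if, together with each of its points $x$, it contains the segment $[b,x]$. We call $a\in D$ a {\it center} of $D$ if $D$ is star-shaped with respect to all points of some ball around $a$. In a convex domain every point is a center.

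\begin{theorem}\label{RN}
Let $D$ be a bounded domain with a center $a$ in a complex Banach space. Let $C\subset D$ be non-empty, norm-closed, relatively weakly compact, star-shaped with respect to $a$, and separated from the boundary. Suppose that a semigroup $S\subset\Hol(D)$ maps $C$ into itself and is either left reversible or noncontracting on $C$. Then $S$ has a common fixed point in $C$.
\end{theorem}

For convex $D$ and $C$ this is a holomorphic counterpart of the Ryll-Nardzewski theorem on affine maps \cite{RN}. The corresponding statement for norm-nonexpansive maps of weakly compact convex sets is false, even for one isometry \cite{Als}.
\medskip

The obstacle in the proof is that holomorphic maps do not respect weak limits. We insert small homotheties with center $a$ into a long composition of elements of $S$. By the Cauchy estimates, the outcome depends on an insertion of size $p$ affinely, up to an error $O(p^2)$. Hence Mazur's lemma can be applied to $n$ insertions in turn with total error $O(np^2)$, while the insertions together contract the invariant metric by a factor $e^{-cnp}$. Both quantities can be made small, and this produces limits in norm (Sections \ref{S:comp} and \ref{S:conv}). Applying the construction to random compositions, we get an equivariant function on a probability space (Section \ref{S:equiv}). Almost all of its values turn out to be fixed points (Section \ref{S:fixed}).
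\medskip

The proof in \cite{OST} rests on the weak continuity of the automorphisms and on a form of normal structure of the operator ball. By the same method, \cite{OST2} removes separability and treats finite commuting families of holomorphic maps of that ball, and \cite{KST} locates the fixed point. For one holomorphic map, the implication (ii) $\Rightarrow$ (iii) has been proved under uniform convexity assumptions on the invariant metric, see \cite{Bud1,Bud2}. For the ball of a general separable reflexive space, Hayden and Suffridge \cite{HS} obtained fixed points of $e^{it}f$ for almost every $t$. Results of type (iv), with the existence of a fixed point assumed, can be found in \cite{Vig,RS}.

There is a parallel theory for norm-nonexpansive maps of weakly compact convex sets. There, left reversible semigroups have fixed points in the presence of normal structure \cite{Lim}, and noncontracting semigroups have them if the maps are weakly continuous \cite{Wis}. The recent preprint \cite{OAI} gives a fixed point for one nonexpansive map in any reflexive space, and Borzdy\'nski \cite{Bor} derives from it the case of elementary amenable groups. Holomorphic maps need not be nonexpansive in any norm, and we use none of these results.

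\section{The invariant distance}\label{S:dist}

In Sections \ref{S:dist}--\ref{S:fixed}, $D$ is a bounded domain of diameter $d$ with a center $a$. We fix $r>0$ such that $D$ is star-shaped with respect to every $b$ with $\|b-a\|\le r$, and put $c=r/d\in(0,1)$. The homotheties
$$T_t(x)=a+e^{-t}(x-a),\qquad t\ge0,$$
belong to $\Hol(D)$. Let $\Delta$ be the unit disc, and let
$$\alpha(x,v)=\sup\{|\varphi'(x)v|:\ \varphi:D\to\Delta\text{ is holomorphic}\}$$
be the differential Carath\'eodory metric. We denote by $\rho(x,y)$ the infimum of the $\alpha$-lengths of piecewise smooth curves joining $x$ to $y$ in $D$ (see \cite{EH,FV}). The chain rule gives
\begin{equation}\label{E:pick}
\alpha(h(x),h'(x)v)\le\alpha(x,v),\qquad \rho(h(x),h(y))\le\rho(x,y)\qquad (h\in\Hol(D)).
\end{equation}
The Hahn--Banach theorem and the Cauchy estimates give
\begin{equation}\label{E:compare}
\frac{\|v\|}{d}\le\alpha(x,v)\le\frac{\|v\|}{\dist(x,\partial D)},\qquad \|x-y\|\le d\,\rho(x,y).
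\end{equation}
The first lemma uses the device of Earle and Hamilton \cite{EH}.

\begin{lemma}\label{L:contr}
For $x,y\in D$ and $t\ge0$ we have $\rho(T_t(x),T_t(y))\le e^{-ct}\rho(x,y)$. If $\dist(y,\partial D)\ge\delta>0$, then
$$\rho(y,T_t(y))\le\frac{d}{c\delta}(1-e^{-ct}),\qquad \rho(y,a)\le\frac d{c\delta}.$$
\end{lemma}

\begin{proof}
Fix $x\in D$. Since $\|c(z-x)\|\le r$ for $z\in D$, the map
$$h(z)=e^{-t}z+(1-e^{-t})\bigl(a+c(z-x)\bigr)$$
belongs to $\Hol(D)$. We have $h(x)=T_t(x)$ and $h'(x)v=(1-c+ce^t)e^{-t}v$. As $1-c+ce^t\ge e^{ct}$, it follows from \eqref{E:pick} that
\begin{equation}\label{E:inf}
\alpha(T_t(x),e^{-t}v)\le e^{-ct}\alpha(x,v).
\end{equation}
This gives the first assertion. The curve $t\mapsto T_t(y)$ has velocity $e^{-t}(a-y)$, so by \eqref{E:inf} and \eqref{E:compare} its $\alpha$-speed is at most $e^{-ct}d/\delta$. It remains to integrate and then let $t\to\infty$.
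\end{proof}

The next fact is well known.

\begin{lemma}\label{L:bounded}
If $D$ is convex, then a subset of $D$ is separated from the boundary if and only if it is $\rho$-bounded.
\end{lemma}

\begin{proof}
The ``only if'' part is contained in Lemma \ref{L:contr}. Let $u\in\partial D$. Choose $\ell\in X^*$ of norm one such that $\psi(z)=\ell(u-z)$ has positive real part on $D$; then $\re\psi(a)\ge r$. Taking $\varphi=(\psi-\psi(x))/(\psi+\overline{\psi(x)})$ in the definition of $\alpha$, we get $|\psi'(x)v|\le2\alpha(x,v)\re\psi(x)$. Thus $\log\re\psi$ is $2$-Lipschitz with respect to $\rho$, and $\|u-x\|\ge\re\psi(x)\ge re^{-2\rho(a,x)}$.
\end{proof}

\section{Compositions with homotheties}\label{S:comp}

Let $Q$ be the set of finitely supported sequences $\mu=(\mu_1,\mu_2,\dots)$ of non-negative numbers, and let $|\mu|=\sum_j\mu_j$. For a sequence $f=(f_1,f_2,\dots)$ in $\Hol(D)$ and $\mu\in Q$ we set
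$$W_N(f,\mu)=f_1T_{\mu_1}f_2T_{\mu_2}\cdots f_NT_{\mu_N},\qquad w_N(f,\mu)=W_N(f,\mu)(a).$$
If $S\subset\Hol(D)$ is a semigroup, we denote by $C(S)$ the norm closure of the set of all points $w_N(f,\mu)$ with $f_j\in S$. These points form the orbit of $a$ under the semigroup generated by $S$ and all $T_t$. Therefore $C(S)$ is star-shaped with respect to $a$, and it is $S$-invariant provided that it lies in $D$.

\begin{lemma}\label{L:hull}
If $S(a)$ is separated from the boundary, then the points $w_N(f,\mu)$ with $f_j\in S$ form a $\rho$-bounded set.
\end{lemma}

\begin{proof}
Let $\delta=\dist(S(a),\partial D)$. For $0\le j\le N$ put $y_j=f_{j+1}\cdots f_N(a)\in S(a)$ and $x_j=W_j(f,\mu)(y_j)$, where empty products are equal to $\id$. The points $x_{j-1}$ and $x_j$ are the images of $y_j$ and $T_{\mu_j}(y_j)$ under the map $W_{j-1}(f,\mu)f_j$. By Lemma \ref{L:contr},
$$\rho(x_{j-1},x_j)\le\frac d{c\delta}\,e^{-c(\mu_1+\dots+\mu_{j-1})}(1-e^{-c\mu_j}).$$
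The sum of the right-hand sides telescopes and is at most $d/(c\delta)$. Since $x_0\in S(a)$ and $x_N=w_N(f,\mu)$, we get $\rho(a,w_N(f,\mu))\le2d/(c\delta)$.
\end{proof}

The point of the following estimates is that they do not depend on the length of the composition.

\begin{lemma}\label{L:est}
Let a non-empty set $C\subset D$ be star-shaped with respect to $a$ and separated from the boundary. There is a constant $M$ such that the following statements hold for all $N$ and all sequences $f$ in $\Hol(D)$ with $f_j(C)\subset C$.

{\rm (a)} Every $h\in\Hol(D)$ is $M$-Lipschitz on $C$ with respect to the norm.

{\rm (b)} If $\mu,\mu'\in Q$, $\mu'_j=\mu_j$ for $j\le N$, and $N'\ge N$, then
$$\|w_{N'}(f,\mu')-w_N(f,\mu)\|\le Me^{-c(\mu_1+\dots+\mu_N)}.$$

{\rm (c)} If $\mu,\nu^1,\dots,\nu^m\in Q$, $|\nu^i|\le p$, $\lambda_i\ge0$ and $\sum_i\lambda_i=1$, then
$$\Bigl\|w_N\Bigl(f,\mu+\sum_i\lambda_i\nu^i\Bigr)-\sum_i\lambda_iw_N(f,\mu+\nu^i)\Bigr\|\le Mp^2.$$
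\end{lemma}

\begin{proof}
Let $\delta=\dist(C,\partial D)\le d$. By the Cauchy estimates, for $h\in\Hol(D)$ and $x\in C$,
\begin{equation}\label{E:cauchy}
\|h'(x)\|\le d/\delta,\qquad\|h''(x)\|\le4d/\delta^2,
\end{equation}
where $h''(x)$ is regarded as a bilinear map. Also $\|h'\|\le2d/\delta$ in the $\delta/2$-neighborhood of $C$.

(a) For $x,y\in C$ we have $\|h(x)-h(y)\|\le(2d/\delta)\|x-y\|$. This follows from the last estimate if $\|x-y\|<\delta/2$, and from $\|h(x)-h(y)\|\le d$ otherwise.

(b) We have $w_{N'}(f,\mu')=W_N(f,\mu)(y)$ for some $y\in C$. By \eqref{E:pick}, \eqref{E:compare} and Lemma \ref{L:contr}, the norm in question is at most $d\,e^{-c(\mu_1+\dots+\mu_N)}\rho(y,a)$, and $\rho(y,a)\le d/(c\delta)$.

(c) We estimate the second partial derivatives of $w=w_N(f,\mu)$ with respect to the variables $\mu_1,\dots,\mu_N$. Let $i<j\le N$. We can write $w=AT_{\mu_i}BT_{\mu_j}(y)$, where $y\in C$, the maps $A,B\in\Hol(D)$ preserve $C$, and $A,B,y$ do not depend on $\mu_i,\mu_j$. The points $u=T_{\mu_j}(y)$ and $v=T_{\mu_i}B(u)$ lie in $C$. With $b=e^{-\mu_i}B'(u)(a-u)$ we have
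$$\partial_jw=A'(v)b,\qquad\partial_i\partial_jw=A''(v)(a-v,b)-A'(v)b.$$
For $i=j$ we write $w=A(v)$ with $v=T_{\mu_i}(y)$, and the same formulas hold with $b=a-v$. In both cases $\|b\|\le d^2/\delta$, so \eqref{E:cauchy} gives $\|\partial_i\partial_jw\|\le5d^4/\delta^3$. If $M\ge5d^4/\delta^3$, Taylor's formula yields
$$\Bigl\|w_N(f,\mu+\nu)-w_N(f,\mu)-\sum_{j\le N}\nu_j\partial_jw_N(f,\mu)\Bigr\|\le\frac M2|\nu|^2\qquad(\nu\in Q).$$
We apply this to each $\nu^i$ and to $\sum_i\lambda_i\nu^i$. The affine terms cancel, and (c) follows.
\end{proof}

\section{Convergence in norm}\label{S:conv}

In this section and the next, $C$ is a set as in Theorem \ref{RN} and $M$ is the constant of Lemma \ref{L:est}. We need the following theorem of Diestel \cite{Die}: if $(\Omega,P)$ is a probability space and $\widehat C\subset X$ is convex and weakly compact, then the functions taking almost all their values in $\widehat C$ form a weakly compact subset of the Bochner space $L^1(P;X)$. We apply it to the closed convex hull of $C$, which is weakly compact by Krein's theorem.

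\begin{theorem}\label{T:conv}
Let $S\subset\Hol(D)$ be a countable set of maps preserving $C$. Let $(\Omega,P)$ be a probability space, let $f_j:\Omega\to S$ $(j\ge1)$ be measurable, and put $f(\omega)=(f_j(\omega))_{j\ge1}$. Then there are integers $N_k>k$ and sequences $\mu^k\in Q$ with $\mu^k_1=\dots=\mu^k_k=0$, all independent of $\omega$, such that $w_{N_k}(f(\omega),\mu^k)$ converges in norm as $k\to\infty$ for almost every $\omega$.
\end{theorem}

The use of iterated limits and long averages below is modelled on the argument of Davie and Gamelin \cite{DG} for polynomials on a Banach space.

\begin{proof}
All norms in this proof are those of $L^1(P;X)$. The symbol $\lim$ denotes the weak limit along a fixed free ultrafilter on $\mathbb N$. Such limits exist by Diestel's theorem, and they preserve upper bounds for norms.

Let $E_N(\mu)$ be the function $\omega\mapsto w_N(f(\omega),\mu)$, and let $E(\mu)=\lim_NE_N(\mu)$. In the notation of Lemma \ref{L:est}(c),
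\begin{equation}\label{E:affine}
\Bigl\|E\Bigl(\mu+\sum_i\lambda_i\nu^i\Bigr)-\sum_i\lambda_iE(\mu+\nu^i)\Bigr\|\le Mp^2.
\end{equation}
If $\mu$ is supported in $\{1,\dots,N\}$ and $\nu\in Q$ vanishes on this set, then Lemma \ref{L:est}(b) gives
\begin{equation}\label{E:tail}
\|E(\mu+\nu)-E_N(\mu)\|\le Me^{-c|\mu|}.
\end{equation}
Denote by $\varepsilon_i$ the unit vectors of $Q$. For $p>0$ put $E^{p,0}=E$ and
$$E^{p,n}(\mu)=\lim_{i_1}\cdots\lim_{i_n}E(\mu+p\varepsilon_{i_1}+\dots+p\varepsilon_{i_n}),\qquad z(p,n)=E^{p,n}(0).$$
The inequality \eqref{E:affine} remains true with $E^{p,n}$ in place of $E$. We establish three properties of the functions $z(p,n)$.
\medskip

\noindent{\bf (1)} {\it For every $k$ there is $\mu\in Q$ vanishing on $\{1,\dots,k\}$ such that $|\mu|=np$ and}
$$\|E(\mu)-z(p,n)\|\le(M+1)np^2.$$
Indeed, for any $\mu\in Q$ and $j\ge1$ we have $E^{p,j}(\mu)=\lim_iE^{p,j-1}(\mu+p\varepsilon_i)$. By Mazur's lemma, some finite convex combination $\sum_{i>k}\lambda_iE^{p,j-1}(\mu+p\varepsilon_i)$ is within $p^2$ of $E^{p,j}(\mu)$. By \eqref{E:affine},
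$$\Bigl\|E^{p,j}(\mu)-E^{p,j-1}\Bigl(\mu+p\sum_{i>k}\lambda_i\varepsilon_i\Bigr)\Bigr\|\le(M+1)p^2.$$
Starting with $\mu=0$, we use this successively for $j=n,n-1,\dots,1$.
\medskip

\noindent{\bf (2)} $\|z(p/4,4n)-z(p,n)\|\le Mnp^2$.

To see this, split $\{1,\dots,4n\}$ into consecutive blocks $J_1,\dots,J_n$ of four elements each. For any indices $i_1,\dots,i_{4n}$, the vector $\frac p4\sum_{l\in J_q}\varepsilon_{i_l}$ is the average of the four vectors $p\varepsilon_{i_l}$, $l\in J_q$. Applying \eqref{E:affine} once for each block, we obtain
$$\Bigl\|E\Bigl(\frac p4\sum_{l=1}^{4n}\varepsilon_{i_l}\Bigr)-4^{-n}\sum_{l_1\in J_1,\dots,l_n\in J_n}E\bigl(p\varepsilon_{i_{l_1}}+\dots+p\varepsilon_{i_{l_n}}\bigr)\Bigr\|\le Mnp^2.$$
Now apply $\lim_{i_1}\cdots\lim_{i_{4n}}$. The first term becomes $z(p/4,4n)$. Each of the $4^n$ summands depends on only $n$ of the indices and becomes $z(p,n)$.
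\medskip

\noindent{\bf (3)} {\it If $n'\ge n$, then $\|z(p,n')-z(p,n)\|\le2Me^{-cnp}$.}

Indeed, fix $i_1,\dots,i_n$ and let $\mu=p\varepsilon_{i_1}+\dots+p\varepsilon_{i_n}$. If $i_{n+1},\dots,i_{n'}$ exceed all of these indices, then by \eqref{E:tail} the functions $E(\mu+p\varepsilon_{i_{n+1}}+\dots+p\varepsilon_{i_{n'}})$ and $E(\mu)$ are at distance at most $2Me^{-cnp}$. It remains to pass to the limits.
\medskip

Put $z_k=z(4^{-k},8^k)$. Comparing both $z_k$ and $z_{k+1}$ with $z(4^{-k-1},4\cdot8^k)$, we get from (2) and (3)
$$\|z_{k+1}-z_k\|\le M2^{-k}+2Me^{-c2^k}.$$
Let $\mu^k$ be given by (1) for $p=4^{-k}$ and $n=8^k$. Choose $N_k>k$ so that $\mu^k$ is supported in $\{1,\dots,N_k\}$, and let $\Phi_k=E_{N_k}(\mu^k)$. By (1) and \eqref{E:tail},
$$\|\Phi_k-z_k\|\le(M+1)2^{-k}+Me^{-c2^k}.$$
Thus $\sum_k\|\Phi_{k+1}-\Phi_k\|<\infty$, and so $\Phi_k(\omega)$ converges in $X$ for almost every $\omega$.
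\end{proof}

\section{Equivariant functions}\label{S:equiv}

Let $S\subset\Hol(D)$ be a countable semigroup preserving $C$. Choose a probability measure on $S$ which gives positive mass to every element. Let $\mathbb T$ be the unit circle with its normalized Lebesgue measure, and let $P$ be the product measure on $\Omega=\mathbb T\times S^{\mathbb N}$. Fix $\gamma\in\mathbb T$ which is not a root of unity. For $\omega=(\zeta,s_1,s_2,\dots)\in\Omega$ we set
$$\theta\omega=(\gamma\zeta,s_2,s_3,\dots),\qquad s_\omega=s_1.$$
The map $\theta$ preserves $P$. We look for a function $\Phi:\Omega\to C$ whose values at $\omega$ and $\theta\omega$ are related by $s_\omega$. We first solve this problem algebraically on finite pieces of the orbits of $\theta$. The pieces come from the usual tower construction of ergodic theory.

Choose non-empty open arcs $I_1\supset I_2\supset\dots$ whose lengths tend to zero, and finite sets $F_1\subset F_2\subset\dots$ with union $S$. Put $A_0=\Omega$ and
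$$A_n=\{\omega\in\Omega:\ \zeta\in I_n\text{ or }s_\omega\notin F_n\}\qquad(n\ge1).$$
These sets decrease, and $P(A_n)\to0$. Let $\Gamma_n$ be the graph on $\Omega$ which has an edge joining $\omega$ to $\theta\omega$ for each $\omega\notin A_n$. Thus $\Gamma_0$ has no edges and $\Gamma_{n-1}\subset\Gamma_n$.

All connected components of $\Gamma_n$ are finite trees. Indeed, since the rotation by $\gamma$ is minimal, there is $m=m(n)$ such that for every $\omega$ one of the points $\omega,\theta\omega,\dots,\theta^m\omega$ lies in $A_n$. Let $\tau_n(\omega)$ be the first of them. The components are exactly the fibers of $\tau_n$. They are finite because each point has only finitely many $\theta$-preimages outside $A_n$. A component with $q$ vertices has one vertex in $A_n$, and hence at most $q-1$ edges, so it is a tree.

\begin{lemma}\label{L:labels}
There are Borel maps $f_n:\Omega\to S$ $(n\ge1)$ such that $f_n$ is constant on the components of $\Gamma_{n-1}$ and the products $u_n(\omega)=f_1(\omega)\cdots f_n(\omega)$ satisfy
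\begin{equation}\label{E:lab1}
u_n(\omega)=s_\omega u_n(\theta\omega)\qquad(\omega\notin A_n).
\end{equation}
If $S$ is left reversible, one can instead arrange that
\begin{equation}\label{E:lab2}
s_\omega u_n(\omega)=u_n(\theta\omega)\qquad(\omega\notin A_n).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{E:lab1}, let $u_n(\omega)=s_1\cdots s_j$, where $j\ge0$ is the least number with $\theta^j\omega\in A_n$. Then $u_0=\id$, and $A_n\subset A_{n-1}$ implies $u_n(\omega)=u_{n-1}(\omega)u_n(\tau_{n-1}(\omega))$. So we can take $f_n=u_n\circ\tau_{n-1}$.

For \eqref{E:lab2} we use induction, starting from $u_0=\id$. Consider a component of $\Gamma_n$. Give each of its vertices the label $u(\omega)=u_{n-1}(\omega)$, so that the equation $s_\omega u(\omega)=u(\theta\omega)$ holds on the edges belonging to $\Gamma_{n-1}$. Now add the remaining edges one at a time. Since the component is a tree, a new edge $\{\omega,\theta\omega\}$ joins two different components $Z\ni\omega$ and $Z'\ni\theta\omega$ of the graph built so far. By left reversibility there are $b,b'\in S$ with
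$$s_\omega u(\omega)b=u(\theta\omega)b'.$$
Multiply all labels in $Z$ on the right by $b$, and all labels in $Z'$ on the right by $b'$. The old equations are preserved, and the equation on the new edge now holds. After finitely many steps we obtain labels $u_n(\omega)=u_{n-1}(\omega)f_n(\omega)$ satisfying \eqref{E:lab2}, where $f_n(\omega)$ is the product of the factors received by $\omega$. Vertices in one component of $\Gamma_{n-1}$ receive the same factors.

It remains to ensure measurability. Index each vertex $\omega$ of the component by the word $(s_1,\dots,s_j)$, where $\theta^j\omega=\tau_n(\omega)$. The resulting finite set of words, together with the edges of $\Gamma_{n-1}$ and the labels $u_{n-1}$, is a Borel function of $\tau_n(\omega)$ with countably many values. If all choices are made to depend only on this value, then $f_n$ is Borel.
\end{proof}

\begin{proposition}\label{P:equiv}
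There is a strongly measurable function $\Phi:\Omega\to C$ such that
\begin{equation}\label{E:eq1}
\Phi(\omega)=s_\omega(\Phi(\theta\omega))\quad\text{almost everywhere.}
\end{equation}
If $S$ is left reversible, there is also a strongly measurable function $\Phi:\Omega\to C$ such that
\begin{equation}\label{E:eq2}
s_\omega(\Phi(\omega))=\Phi(\theta\omega)\quad\text{almost everywhere.}
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem \ref{T:conv} to the maps $f_n$ of Lemma \ref{L:labels}. The functions $\Phi_k(\omega)=w_{N_k}(f(\omega),\mu^k)$ converge almost everywhere to a function $\Phi$, whose values lie in the closed set $C$. Since $\mu^k$ vanishes on $\{1,\dots,k\}$, we have
$$\Phi_k(\omega)=u_k(\omega)(y_k(\omega)),$$
where the point $y_k(\omega)$ is determined by the maps $f_j(\omega)$ with $j>k$. If $\omega\notin A_k$, then $\omega$ and $\theta\omega$ are adjacent in $\Gamma_{j-1}$ for all $j>k$, whence $y_k(\omega)=y_k(\theta\omega)$. By \eqref{E:lab1} (respectively, \eqref{E:lab2}), the function $\Phi_k$ satisfies the equation \eqref{E:eq1} (respectively, \eqref{E:eq2}) at every $\omega\notin A_k$.

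For almost every $\omega$ we have $\omega\notin A_k$ for all large $k$, and both $\Phi_k(\omega)\to\Phi(\omega)$ and $\Phi_k(\theta\omega)\to\Phi(\theta\omega)$ in norm. As $s_\omega$ is norm-continuous, we can pass to the limit.
\end{proof}

\section{Fixed points}\label{S:fixed}

We now show that, under either assumption on $S$, the function $\Phi$ does not depend on $s_1,s_2,\dots$. This step is in the spirit of the ergodicity properties of Poisson boundaries, cf.\ \cite{Kai}.

\begin{lemma}\label{L:count}
Theorem \ref{RN} holds if $S$ is countable.
\end{lemma}

\begin{proof}
Take $\Phi$ satisfying \eqref{E:eq2} if $S$ is left reversible, and \eqref{E:eq1} otherwise. For $n\ge0$ write points of $\Omega$ as $(\zeta,\xi,\eta)$, where $\xi=(s_1,\dots,s_n)$ and $\eta=(s_{n+1},s_{n+2},\dots)$. Let $\eta'$ be an independent copy of $\eta$, and put
$$V_n=\mathbb E\,\|\Phi(\zeta,\xi,\eta)-\Phi(\zeta,\xi,\eta')\|.$$
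Functions of finitely many coordinates are dense in $L^1(P;X)$, so $V_n\to0$.

If $S$ is left reversible, iteration of \eqref{E:eq2} gives
$$\Phi(\gamma^n\zeta,\eta)=s_n\cdots s_1(\Phi(\zeta,\xi,\eta))$$
almost everywhere, and the same holds with $\eta'$ in place of $\eta$. By Lemma \ref{L:est}(a) and the rotation invariance of the measure, $V_0\le MV_n$. Hence $V_0=0$.

In the other case, iteration of \eqref{E:eq1} gives
$$\Phi(\zeta,\xi,\eta)=s_1\cdots s_n(\Phi(\gamma^n\zeta,\eta)).$$
Setting $m(x,y)=\inf_{s\in S}\|s(x)-s(y)\|$, we get $\mathbb E\,m(\Phi(\zeta,\eta),\Phi(\zeta,\eta'))\le V_n$ for all $n$. Since $m(x,y)>0$ for distinct $x,y\in C$, we again have $V_0=0$.

Thus $\Phi(\omega)=x(\zeta)$ almost everywhere, for some function $x:\mathbb T\to C$. Every $s\in S$ has positive mass, so for almost every $\zeta$ and all $s\in S$ we have $s(x(\zeta))=x(\gamma\zeta)$ in the first case, and $x(\zeta)=s(x(\gamma\zeta))$ in the second. Taking $s=\id$ gives $x(\gamma\zeta)=x(\zeta)$. Therefore $x(\zeta)$ is a common fixed point of $S$ for almost every $\zeta$.
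\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{RN}}]
For a subset $R\subset S$ put $\kappa_R(x)=\sup_{s\in R}\|s(x)-x\|$. By Lemma \ref{L:est}(a) this function is continuous on $C$. Starting with $S_0=\{\id\}$, choose countable semigroups $S_0\subset S_1\subset\dots\subset S$ so that $\kappa_{S_{n+1}}=\kappa_S$ at each of the countably many points $w_N(f,\mu)$ with all $f_j\in S_n$ and all $\mu_j$ rational. If $S$ is left reversible, we also require that $sS_{n+1}\cap tS_{n+1}\ne\emptyset$ for all $s,t\in S_n$.

The countable semigroup $R=\bigcup_nS_n$ and the set $C(R)\subset C$ satisfy the assumptions of the theorem. By Lemma \ref{L:count}, $\kappa_R(x)=0$ for some $x\in C(R)$. The functions $\kappa_R$ and $\kappa_S$ coincide on a dense subset of $C(R)$, and hence on $C(R)$. So $\kappa_S(x)=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}, conditions (i)--(iv)}]
The implications (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) are trivial. By \eqref{E:pick}, if one orbit is $\rho$-bounded, then all of them are. Hence (ii) $\Rightarrow$ (i) by Lemma \ref{L:bounded}.

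Suppose that (i) holds, and take any $a\in D$. By Lemmas \ref{L:hull} and \ref{L:bounded}, the set $C(S)$ lies in $D$ and is separated from the boundary. It is norm-closed, $S$-invariant, star-shaped with respect to $a$, and relatively weakly compact by reflexivity. Theorem \ref{RN} gives (iii).

For (iii) $\Rightarrow$ (iv) we use the method of Bruck \cite{Bru}. Let $F$ be the set of common fixed points of $S$, and let $\cR$ consist of all $h\in\Hol(D)$ which fix $F$ pointwise. This is a convex semigroup containing $S$. Since $F\ne\emptyset$, each orbit $\cR(x)$ is $\rho$-bounded. It is therefore a convex set separated from the boundary, and its weak closure is a weakly compact subset of $D$. A pointwise weak limit of a uniformly bounded net of holomorphic maps is holomorphic. By Tychonoff's theorem, $\cR$ is compact in the topology of pointwise weak convergence. In particular each $\cR(x)$ is weakly compact, convex and $S$-invariant, and so it meets $F$ by Theorem \ref{RN}.

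By Zorn's lemma, $\cR$ has a minimal non-empty closed left ideal $\mathcal L$. Let $h\in\mathcal L$ and $x\in D$, and choose $u\in\cR$ with $uh(x)\in F$. Right multiplication is continuous, so $\cR uh$ is a closed left ideal contained in $\mathcal L$, and thus equal to $\mathcal L$. Hence $h=vuh$ for some $v\in\cR$, and $h(x)=v(uh(x))=uh(x)\in F$. So $h$ is a holomorphic retraction of $D$ onto $F$.
\end{proof}

\begin{remark}\label{R:star}
The equivalence of {\rm (i)}, {\rm (ii)} and {\rm (iii)} used convexity only through the existence of a center and Lemma \ref{L:bounded}. It therefore holds for every bounded domain in a reflexive space which has a center and whose $\rho$-bounded subsets are separated from the boundary.
\end{remark}

\section{Equicontinuity}\label{S:equi}

The following proposition completes the proof of Theorem \ref{main}. It does not require reflexivity.

\begin{proposition}\label{P:equi}
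Let $G$ be a group of biholomorphic automorphisms of a bounded convex domain $D$. If $G$ is equicontinuous, then it is elliptic. If $D$ is the open unit ball $\B$ of $X$, the converse is also true.
\end{proposition}

\begin{proof}
Let $G$ be equicontinuous and let $a\in D$. Choose $\delta>0$ such that $\|x-y\|<\delta$ implies $\|g(x)-g(y)\|<\frac12\dist(a,\partial D)$ for all $g\in G$. For each $g\in G$, the set $Y=\{y\in D:\|y-g(a)\|<\delta\}$ is mapped by $g^{-1}$ into a set separated from the boundary. By Lemma \ref{L:bounded} and \eqref{E:pick}, $Y$ itself is separated from the boundary. This forces $\dist(g(a),\partial D)\ge\delta$. So $G$ is elliptic.

Now let $D=\B$ and let $G$ be elliptic. By Lemma \ref{L:bounded} and \eqref{E:pick}, there is $\beta<1$ such that $\|g(u)\|\le\beta$ whenever $g\in G$ and $\|u\|\le1/2$. For $g\in G$ put
$$V(u)=g'(g^{-1}(u))\,g^{-1}(u).$$
The holomorphic vector field $iV$ is complete on $\B$, since its integral curves are $t\mapsto g(e^{it}g^{-1}(u))$, $t\in\mathbb R$. By a theorem of Kaup and Upmeier \cite{KU}, every complete holomorphic vector field on the unit ball of a complex Banach space is a polynomial of degree at most two. The Cauchy estimates give $\|V(u)\|\le(1-\beta)^{-1}$ for $\|u\|\le1/2$. This bounds the homogeneous parts of $V$, so $V$ is Lipschitz on $\B$ with a constant $\Lambda$ depending only on $\beta$.

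For $x\in\B$ the curve $u(t)=g(e^tx)$, $-\log2\le t\le0$, solves the equation $u'=V(u)$. Gronwall's inequality, together with the estimate $\|g'\|\le2$ on $\frac12\B$, gives
$$\|g(x)-g(y)\|\le2^\Lambda\|g(x/2)-g(y/2)\|\le2^\Lambda\|x-y\|\qquad(x,y\in\B).$$
Thus $G$ is uniformly Lipschitz.
\end{proof}

The second assertion fails for general convex domains, even for a group of order two in a Hilbert space.

\begin{example}\label{X:equi}
Let $U$ be the bounded convex domain of all $z\in\ell^2$ such that $\|z\|<2$ and $|\im z_n|<1-\re z_n$ for all $n\ge1$. For $z\in U$ write $n(1-z_n)=p_n+iq_n$, so that $|q_n|<p_n$, and put
$$\psi(z)=\sum_{n}\bigl(e^{-p_n-q_n}+e^{-p_n+q_n}\bigr),\qquad h(z)=\frac12\sum_ne^{-2n(1-z_n)}.$$
The $n$-th term of $\psi$ lies between $2e^{-2p_n}$ and $2$. It is at most $2e^{-n/4}$ if $|z_n|\le1/2$, which fails for fewer than $16$ indices. Hence both series converge locally uniformly, $h$ is holomorphic, $\psi<40$ and $|h|\le\psi/4$.

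In the variables $p_n,q_n$, the Hessian of the $n$-th term of $\psi$ has eigenvalues $2e^{-p_n\pm q_n}\ge2e^{-2p_n}$. For $|\lambda|=1$, the Hessian of the $n$-th term of $\re(\lambda h)$ has eigenvalues $\pm2e^{-2p_n}$. So $\psi-\re(\lambda h)$ is convex. Taking the supremum over $\lambda$, we see that $|w-h(z)|+\psi(z)$ is convex on $U\times\mathbb C$. Therefore
$$D=\{(z,w)\in U\times\mathbb C:\ |w-h(z)|+\psi(z)<50\}$$
is a bounded convex domain containing $U\times\{0\}$. The map $g(z,w)=(z,2h(z)-w)$ is a holomorphic involution of $D$ which fixes $(0,h(0))$.

Let $e_n$ be the unit vectors of $\ell^2$. For $j=1,2$ we have $h((1-j/n)e_n)\to h(0)+e^{-2j}/2$, although the two arguments are at distance $1/n$. Thus $g$ is not uniformly continuous.
\end{example}

\section{The role of the assumptions}\label{S:sharp}

Theorem \ref{main} leads to a characterization of reflexivity. For the converse direction affine maps suffice; the construction is of the kind used by Fonf, Lin and Wojtaszczyk \cite{FLW}.

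\begin{corollary}\label{C:refl}
A complex Banach space $X$ is reflexive if and only if, for every bounded convex domain $D$ in every closed subspace of $X$, each $f\in\Hol(D)$ having an orbit separated from the boundary has a fixed point.
\end{corollary}

\begin{proof}
The ``only if'' part follows from Theorem \ref{main}. A non-reflexive space contains a basic sequence $(x_n)$ with $\inf_n\|x_n\|>0$ and $\sup_n\|x_1+\dots+x_n\|<\infty$ \cite{Pel,Sin}. Let $Y$ be its closed linear span and let $P_n$ be the partial sum projections. For $m\ge0$ the numbers $\beta_n=1-(1-2^{-n})^m$ decrease to zero. The diagonal operator $Ax_n=(1-2^{-n})x_n$ and the map $f(y)=Ay+\sum_n2^{-n}x_n$ satisfy
$$I-A^m=\sum_n(\beta_n-\beta_{n+1})P_n,\qquad f^m(0)=\sum_n(\beta_n-\beta_{n+1})(x_1+\dots+x_n).$$
So the powers of $A$ and the orbit of $0$ are bounded. The set
$$D=\operatorname{conv}\{f^m(0):m\ge0\}+\Bigl\{y\in Y:\ \sup_{m\ge0}\|A^my\|<1\Bigr\}$$
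is a bounded convex $f$-invariant domain in $Y$, and the orbit of $0$ is separated from its boundary. All coordinates of a fixed point would be equal to $1$, which is impossible because $\inf_n\|x_n\|>0$.
\end{proof}

In Theorem \ref{RN} it is not enough to assume weak compactness for one orbit, even if the group is cyclic.

\begin{example}
Let $Y=\{y\in\ell^1(\mathbb Z):\sum_ny_n=0\}$ and $X=\ell^2(\mathbb Z)\oplus Y$. Put
$$q(x)=(x_n^2)_{n\in\mathbb Z}-\Bigl(\sum_nx_n^2\Bigr)e_0,\qquad p(x,y)=y+q(x)+e_0.$$
The map $(x,y)\mapsto(x,p(x,y))$ is biholomorphic from $X$ onto $\ell^2(\mathbb Z)\times(e_0+Y)$. For each functional $\ell$ of norm one on $\ell^1(\mathbb Z)$, the real quadratic form $\re\ell(q(x))+2\|x\|^2$ is non-negative, and hence convex. So $D=\{(x,y):\|p(x,y)\|_1+2\|x\|^2<4\}$ is a bounded convex domain. The simultaneous shift of $x$ and $p$ is an automorphism of $D$. Its orbit $\{(e_n,0):n\in\mathbb Z\}$ is relatively weakly compact and separated from the boundary. There is no fixed point, since $e_0+Y$ contains no shift-invariant vector.
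\end{example}

Two different constant maps show that some assumption on the semigroup is necessary. One might hope that the fixed point property for affine actions is the right assumption. The last example shows that it is too weak.

\begin{example}
Let $\B$ be the unit ball of $\ell^2$, and let $S$ consist of the identity and all holomorphic maps from $\B$ into $\frac12\B$. This semigroup is elliptic and has no common fixed point. Nevertheless, each action of $S$ by continuous affine maps on a non-empty weakly compact convex subset of a Banach space has a fixed point.

Indeed, fix a point of that subset, and for $x\in\frac12\B$ let $y_x$ be its image under the action of the constant map with value $x$. Then $s\cdot y_x=y_{s(x)}$. Choose a weakly convergent subsequence of $(y_{e_n/4})$, and let $J$ consist of every second index of this subsequence. If $x'$ is close enough to $x$, then the map
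$$s(z)=x+16\Bigl(\sum_{n\in J}z_n^2\Bigr)(x'-x)$$
belongs to $S$. It sends the terms of the subsequence alternately to $y_x$ and $y_{x'}$. Continuous affine maps are weakly continuous, so $y_x=y_{x'}$. Thus $y_x$ does not depend on $x$, and it is fixed by $S$.
\end{example}

We do not know an algebraic description of all semigroups for which every elliptic holomorphic action on a bounded convex domain in a reflexive space has a fixed point.

\end{document}
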